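\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}_\sigma}
\newcommand{\V}{\mathbf{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[A momentum potential for helical transonic flows]{A momentum potential for helically symmetric transonic flows in a concentric cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Transonic flows, helical symmetry, streamline coordinates, momentum potential.}
\subjclass[2020]{35M12, 76H05, 76N10, 35J25.}

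\begin{abstract}
We give a short proof of the theorem of Ke and Weng that transonic spiral flows between two cylinders persist under $C^{2,\alpha}$ helical perturbations of the boundary data, when the step $\sigma$ is below a critical value $\sigma_*$. In streamline coordinates the axial momentum equation has a potential, and the whole flow is given by explicit formulas in its gradient. The Euler system becomes one scalar equation, whose linearization is elliptic for $\sigma<\sigma_*$, and one contraction solves it. The proof needs no mean value condition on the axial velocity, and it identifies the data for which the vorticity is nonzero.
\end{abstract}

\maketitle

\section{Introduction and main results}

A steady polytropic gas filling the region $r_0<r=\sqrt{x_1^2+x_2^2}<r_1$ of $\mathbb R^3$, with $r_0>0$, obeys the Euler system
\begin{equation}\label{euler}
\dv(\rho\mathbf u)=0,\qquad \dv(\rho\mathbf u\otimes\mathbf u)+\nabla p=0,\qquad \dv(\rho B\mathbf u)=0.
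\end{equation}
The pressure, the Bernoulli function and the sound speed are expressed through the velocity $\mathbf u$, the density $\rho>0$ and the entropy function $A>0$ by
\[
p=A\rho^\gamma,\qquad B=\frac12|\mathbf u|^2+\frac{\gamma p}{(\gamma-1)\rho},\qquad c^2=\frac{\gamma p}{\rho}\qquad(\gamma>1).
\]

We use cylindrical coordinates $(r,\theta,x_3)$. A \emph{background flow} is a solution $\mathbf u=\bar U_1(r)\mathbf e_r+\bar U_2(r)\mathbf e_\theta$, $\rho=\bar\rho(r)$, $p=\bar p(r)$ of \eqref{euler}, smooth on $[r_0,r_1]$, with
\begin{equation}\label{bg}
r\bar\rho\bar U_1=\kappa_1<0,\qquad r\bar U_2=\kappa_2\ne0,\qquad \kappa_1,\ \kappa_2,\ \bar A,\ \bar B\ \text{ constant},
\end{equation}
which is supersonic on $[r_0,r_c)$ and subsonic on $(r_c,r_1]$ for some $r_c\in(r_0,r_1)$. These are the transonic spiral flows with nonzero radial velocity of \cite{WXY1} and \cite[Proposition 1.1]{WXY2}. Write $\bar M_i=\bar U_i/\bar c$ and $|\bar{\mathbf M}|^2=\bar M_1^2+\bar M_2^2$.

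Fix a step $\sigma>0$ and put
\[
k=\frac{\sigma}{2\pi},\qquad \eta=k\theta+x_3\in\TT=\mathbb R/\sigma\mathbb Z,\qquad \DD=(r_0,r_1)\times\TT.
\]
A flow with velocity $\mathbf u=V_1\mathbf e_r+V_2\mathbf e_\theta+V_3\mathbf e_3$ is \emph{helically symmetric} if its state $\V=(V_1,V_2,V_3,A,B)$ depends only on $(r,\eta)$; see \cite{MTL}. The density and the pressure are smooth functions of $\V$, and the background state is $\bar\V=(\bar U_1,\kappa_2/r,0,\bar A,\bar B)$. With
\[
V_c=rV_2-kV_3,\qquad W=V_3+\frac krV_2,\qquad D=V_1\p_r+W\p_\eta,
\]
the system \eqref{euler} for such flows reads
\begin{equation}\label{hel}
\begin{cases}
\p_r(r\rho V_1)+\p_\eta(r\rho W)=0,\\[2pt]
R_1:=DV_1+\frac1\rho\p_rp-\frac1rV_2^2=0,\\[2pt]
R_2:=DV_2+\frac{k}{r\rho}\p_\eta p+\frac1rV_1V_2=0,\\[2pt]
R_3:=DV_3+\frac1\rho\p_\eta p=0,\\[2pt]
DA=0.
\end{cases}
\end{equation}
The gas enters at $r=r_1$ and leaves at $r=r_0$. The boundary conditions are
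\begin{align}
(V_c,V_3,A,B)(r_1,\eta)&=(\kappa_2,0,\bar A,\bar B)+\e\,(q_c,q_3,\widetilde A_1,\widetilde B_1)(\eta),\label{in}\\
V_1(r_0,\eta)&=\bar U_1(r_0)+\e q_1(\eta),\label{out}
\end{align}
and the critical step is
\begin{equation}\label{crit}
\sigma_*=\min_{r_0\le r<r_c}2\pi r\sqrt{\frac{1-\bar M_1^2(r)}{|\bar{\mathbf M}(r)|^2-1}}.
\end{equation}
We denote by $\|\cdot\|_{n,\alpha}$ the norm of $C^{n,\alpha}(\overline\DD)$ or $C^{n,\alpha}(\TT)$, where $0<\alpha<1$. The following theorem contains the main result of Ke and Weng \cite[Theorem 1.3]{KW}.

\begin{theorem}\label{main}
Fix a background flow, a step $\sigma\in(0,\sigma_*)$ and functions $q_1,q_3,q_c,\widetilde A_1,\widetilde B_1\in C^{2,\alpha}(\TT)$. There are positive constants $\e_0,\delta_0,C$, depending only on these data, such that for $0<\e<\e_0$ the problem \eqref{hel}--\eqref{out} has a solution $\V\in C^{2,\alpha}(\overline\DD)$ with
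\begin{equation}\label{est}
\|\V-\bar\V\|_{2,\alpha}\le C\e,
\end{equation}
and this is the only solution with $\|\V-\bar\V\|_{1,\alpha}\le\delta_0$. The flow is transonic. Its vorticity is not identically zero if and only if at least one of $q_c,\widetilde A_1,\widetilde B_1$ is nonconstant.
\end{theorem}

\begin{remark}
The statement differs from that of \cite{KW} in four respects.
\begin{enumerate}
\item The hypothesis $\int_0^\sigma q_3\,d\eta=0$ is dropped.
\item Uniqueness is local in both papers. The argument of \cite{KW} gives it in a $C^{2,\alpha}$ ball of radius $O(\e)$. Here it holds in a fixed $C^{1,\alpha}$ ball.
\item The words ``with nonzero vorticity'' are made precise. Some condition is needed, since zero data return the irrotational background flow.
\item In \cite[(1.11)]{KW} the minimum \eqref{crit} is printed over $(r_c,r_1)$, where the radicand is negative. The supersonic interval is the one that gives the ellipticity used there.
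\end{enumerate}
\end{remark}

Spiral flows are described by Courant and Friedrichs \cite[Section 104]{CF}. Weng, Xin and Yuan classified them in \cite{WXY1} and proved their stability under planar and axisymmetric perturbations in \cite{WXY2}. Ke and Weng \cite{KW} posed the helical problem, found $\sigma_*$, and proved their theorem with the deformation-curl decomposition of \cite{WX}. Each step of their iteration transports $V_c,A,B$ along characteristics and then solves a first order system for $(V_1,V_3)$. That system is handled by an auxiliary Poisson problem, a second potential, a change of variables and a barrier. Recently Weng and Yang \cite{WY} removed all symmetry assumptions for data in $H^4$, using a weighted multiplier and higher order energy estimates for the five Euler equations. Their theorem has no restriction on the period, but it does not cover data that are only $C^{2,\alpha}$.

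Our proof has one unknown function and one linear boundary value problem. We label each streamline by its point of entry, so that $V_c,A,B$ become known functions. The unknown $\phi$ is a potential for the axial momentum equation. Its gradient gives $p$ and $V_3$, and Bernoulli's law gives $V_1$ by a square root. Four of the five equations and all four entrance conditions then hold identically. Only the conservation of mass and the exit condition remain. Thus the iteration involves no transport equation and no equation for the curl, and the nonlinear remainder never has to be written out.

The ingredients have precedents. Streamline coordinates go back to von Mises. Chen, Chen and Feldman \cite{CCF} used them to reduce the planar Euler system to one second order equation; see also \cite{CDY}. There the potential comes from the mass equation, and the density is defined implicitly. Potentials for the momentum equations occur in Martin's work on plane gas flows \cite{Ma} and, as flow force functions, in the theory of water waves \cite{BM}. We take the invariant $V_c$ from \cite{KW}, and like \cite{KW} we use the standard device of bounding iterates in a high norm and contracting in a lower one. What we add is the use of the momentum potential together with the entrance label. The mass flux through the entrance is not prescribed, and such a flux can require a fixed point argument of its own, as in \cite{CX}. Here it is explicit in $\phi$ and drops out of the linearization.

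Section 2 records the two facts about the background flow that we need. In Section 3 we derive the scalar equation and prove Theorem \ref{main}.

\section{Two properties of the background flow}

Let $\bar w=k\bar U_2/(r\bar U_1)$ be the slope $d\eta/dr$ of the background streamlines, and set
\[
K(r)=\begin{pmatrix}1-\bar M_1^2&-\bar w\\ -\bar w&1+k^2/r^2+\bar w^2\end{pmatrix}.
\]

\begin{proposition}\label{pbg}
On $[r_0,r_1]$ the following hold.
\begin{enumerate}
\item $\bar M_1^2<1$ and $\bar\rho'>0$. In particular $\sigma_*$ is well defined and positive.
\item If $0<\sigma<\sigma_*$, then $K$ is positive definite.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{bg}, $\bar U_1'/\bar U_1=-1/r-\bar\rho'/\bar\rho$. The equation $R_1=0$ therefore becomes
\[
r(1-\bar M_1^2)\bar\rho'=|\bar{\mathbf M}|^2\bar\rho>0.
\]
So $1-\bar M_1^2$ never vanishes. It is positive at $r_1$, which proves (1). Next, since $\bar M_1\bar w=k\bar M_2/r$,
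\[
\det K=1-\bar M_1^2-\frac{k^2}{r^2}\big(|\bar{\mathbf M}|^2-1\big).
\]
This is positive on $[r_c,r_1]$ by (1), and on $[r_0,r_c)$ because $\sigma<\sigma_*$. As $K_{22}>0$, (2) follows.
\end{proof}

\section{Helically symmetric transonic flows with small vorticity}

We use two elementary properties of H\"older spaces on $\overline\DD$ and $\TT$, for $n=1,2$.
\begin{itemize}
\item[(H1)] Multiplication is a bounded bilinear map on $C^{n,\alpha}$. Hence, by the binomial series, every real power $f\mapsto f^\lambda$ is a smooth map on the open set of positive functions in $C^{n,\alpha}$.
\item[(H2)] $\|f\circ H\|_{n,\alpha}\le C\|f\|_{n,\alpha}$, where $C$ depends on a bound for $\|\nabla H\|_{n-1,\alpha}$. If $H$ is a diffeomorphism, the same holds for $H^{-1}$, with $C$ depending also on a positive lower bound for the Jacobian of $H$.
\end{itemize}

\subsection{Reduction to a scalar equation}

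Consider any $C^1$ state on $\overline\DD$ with $V_1<0$, and put
\begin{equation}\label{jw}
j=r\rho V_1,\qquad w=W/V_1,\qquad m=j|_{r=r_1}.
\end{equation}
Let $\eta=h(r,s)$ be the solution of $d\eta/dr=w$ with $h(r_1,s)=s$. Then $H(r,s)=(r,h(r,s))$ is a $C^1$ diffeomorphism of $\overline\DD$. We regard all quantities as functions of $(r,s)$, so that $m=m(s)$ and
\begin{equation}\label{h}
h(r,s)=s+\int_{r_1}^rw(t,s)\,dt.
\end{equation}
The subscripts $r$ and $s$ will denote derivatives in these coordinates.

\begin{lemma}[Equivalence]\label{equiv}
The state solves \eqref{hel} if and only if
\begin{equation}\label{lag}
(V_c,A,B)_r=0,\qquad m\,(V_3)_r+rp_s=0,\qquad (m/j)_r-w_s=0.
\end{equation}
Moreover, by \eqref{h} alone, the last equation is equivalent to $h_s=m/j$.
\end{lemma}

\begin{proof}
The last assertion holds because $(h_s)_r=w_s$, and $h_s=1=m/j$ at $r=r_1$. The chain rule gives $Df=V_1f_r$ and $\p_\eta f=f_s/h_s$. So the left side of the mass equation is $j_r+jw_s/h_s=(jh_s)_r/h_s$, and that equation too is equivalent to $h_s=m/j$. When it holds,
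\[
r\rho h_sR_3=m\,(V_3)_r+rp_s.
\]
Finally, the definitions of $V_c$ and $B$ give
\[
rR_2-kR_3=DV_c,\qquad V_1R_1+V_2R_2+V_3R_3=DB-\frac{\rho^{\gamma-1}}{\gamma-1}DA.
\]
Since $V_1\neq0$, once $R_3=DA=0$ the equations $R_1=R_2=0$ are equivalent to $DV_c=DB=0$.
\end{proof}

For a solution of \eqref{lag} and \eqref{in}, define the \emph{momentum potential}
\begin{equation}\label{phi}
\phi(r,s)=\int_{r_1}^r t\,\big(p(t,s)-\bar p(t)\big)\,dt.
\end{equation}
The second equation in \eqref{lag} gives $\phi_s=-m(V_3-\e q_3)$. The solution is therefore recovered from $\phi$ by
\begin{equation}\label{state}
\begin{gathered}
(V_c,A,B)=(\kappa_2,\bar A,\bar B)+\e\,(q_c,\widetilde A_1,\widetilde B_1)(s),\\
p=\bar p+\frac{\phi_r}{r},\qquad V_3=\e q_3(s)-\frac{\phi_s}{m(s)},\qquad \rho=\Big(\frac pA\Big)^{1/\gamma},\\
V_2=\frac{V_c+kV_3}{r},\qquad V_1=-\Big(2B-\frac{2\gamma p}{(\gamma-1)\rho}-V_2^2-V_3^2\Big)^{1/2}.
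\end{gathered}
\end{equation}

We now read these formulas as definitions. For $n=1,2$ let
\[
X_n=\{\phi\in C^{n+1,\alpha}(\overline\DD):\phi|_{r=r_1}=0\},\qquad Y_n=C^{n-1,\alpha}(\overline\DD)\times C^{n,\alpha}(\TT),
\]
and let $(\e,\phi)\in\mathbb R\times X_n$ be small. On $r=r_1$ we have $\phi_s=0$, so there \eqref{state} does not involve $m$, and it determines $m=r_1(\rho V_1)|_{r=r_1}$. With this $m$, the formulas \eqref{state}, \eqref{jw} and \eqref{h} define $\V,j,w,h$ on all of $\overline\DD$. At $(\e,\phi)=(0,0)$ they give
\[
\V=\bar\V,\qquad m=j=\kappa_1,\qquad w=\bar w(r),
\]
and the radicand in \eqref{state} is $\bar U_1^2>0$. By (H1), the functions $\V,m,j,w,h-s\in C^{n,\alpha}$ depend smoothly on $(\e,\phi)$ near the origin of $\mathbb R\times X_n$.

For every such $\phi$, the entrance conditions \eqref{in} and the first two equations in \eqref{lag} hold identically; the second is just $\phi_{rs}=\phi_{sr}$. The third equation and the exit condition \eqref{out} together read
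\begin{equation}\label{scalar}
N(\e,\phi)=\e\,Q(\e,\phi),
\end{equation}
where
\[
N(\e,\phi)=\big((m/j)_r-w_s,\ (V_1-\bar U_1)|_{r=r_0}\big),\qquad Q(\e,\phi)=\big(0,\ q_1\circ h(r_0,\cdot)\big).
\]
The map $N$ is smooth from a neighborhood of the origin in $\mathbb R\times X_n$ to $Y_n$, and $N(0,0)=0$.

\subsection{The linearized problem}

We need one classical fact from linear elliptic theory.
\begin{itemize}
\item[(S)] Let $L$ be a uniformly elliptic second order operator with smooth coefficients on $\overline\DD$ and no zeroth order term, and let $\beta\in\mathbb R$. Then $\phi\mapsto\big(L\phi,(\phi_r+\beta\phi_s)|_{r=r_0}\big)$ is an isomorphism from $X_n$ onto $Y_n$.
\end{itemize}
This is the Schauder theory of the Dirichlet and oblique derivative problems \cite[Chapter 6]{GT}, which applies because the two conditions are posed on disjoint circles. Indeed, the map is injective by the maximum principle and Hopf's lemma. The Schauder estimates are local, so together with injectivity and compactness they show that the map is bounded below. The method of continuity and approximation of the data reduce surjectivity to the case $L=\Delta$, $\beta=0$ with smooth data, which is solved by Fourier series in $s$.

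\begin{lemma}\label{lin}
The derivative $\cL=\p_\phi N(0,0)$ is
\begin{equation}\label{L}
\cL\phi=\bigg(\dv\Big(\frac{K\nabla\phi}{\kappa_1\bar U_1}\Big),\ -\frac{\phi_r-\bar w\phi_s}{\kappa_1}\Big|_{r=r_0}\bigg),
\end{equation}
with $\dv$ and $\nabla$ taken in $(r,s)$. If $0<\sigma<\sigma_*$, it is an isomorphism from $X_n$ onto $Y_n$ for $n=1,2$.
\end{lemma}

\begin{proof}
Let a dot denote the derivative at $(0,0)$ in the direction $(0,\phi)$. The quantities $V_c,A,B$ do not vary. From \eqref{state}, $\dot p=\phi_r/r$, $\dot V_3=-\phi_s/\kappa_1$, $\dot V_2=k\dot V_3/r$, $\dot\rho=\dot p/\bar c^2$ and $\bar U_1\dot V_1=-\dot p/\bar\rho-\bar U_2\dot V_2$. Using $r\bar\rho\bar U_1=\kappa_1$, we get
\[
\frac{\dot\rho}{\bar\rho}=\frac{\bar M_1^2\phi_r}{\kappa_1\bar U_1},\qquad
\dot V_1=-\frac{\phi_r-\bar w\phi_s}{\kappa_1},\qquad
\dot W=-\Big(1+\frac{k^2}{r^2}\Big)\frac{\phi_s}{\kappa_1}.
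\]
Hence
\begin{align*}
\Big(\frac mj\Big)^{\textstyle\cdot}&=\frac{\dot m}{\kappa_1}-\frac{\dot\rho}{\bar\rho}-\frac{\dot V_1}{\bar U_1}
=\frac{\dot m}{\kappa_1}+\frac{(1-\bar M_1^2)\phi_r-\bar w\phi_s}{\kappa_1\bar U_1},\\
-\dot w&=\frac{\bar w\dot V_1-\dot W}{\bar U_1}
=\frac{-\bar w\phi_r+(1+k^2/r^2+\bar w^2)\phi_s}{\kappa_1\bar U_1}.
\end{align*}
The nonlocal term $\dot m$ depends only on $s$, so it disappears on differentiation in $r$. This proves \eqref{L}. Since $\kappa_1\bar U_1>0$, the last assertion follows from Proposition \ref{pbg} and (S).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Step 1. Solving the scalar equation.} The solutions of \eqref{scalar} are the fixed points of
\[
\cT\phi=F(\e,\phi)+\e\cL^{-1}Q(\e,\phi),\qquad F(\e,\phi)=\phi-\cL^{-1}N(\e,\phi).
\]
For $n=1,2$ the map $F$ is smooth near the origin of $\mathbb R\times X_n$, with values in $X_n$, and $F(0,0)=0$, $\p_\phi F(0,0)=0$. Let $\Lambda_n$ be the closed ball of radius $\delta$ about $0$ in $X_n$. Fix $\delta>0$ so small that, for $n=1,2$, on $[-\delta,\delta]\times\Lambda_n$ the maps $\V$, $h-s$ and $F$ are bounded with bounded first derivatives, $\|\p_\phi F\|\le\frac12$, and $m/j\ge\frac12$.

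On these sets $Q$ is bounded in $Y_n$, by (H2). It is also Lipschitz in $\phi$ from $\Lambda_1$ to $Y_1$. To see this, write on $r=r_0$
\[
q_1\circ h-q_1\circ\tilde h=(h-\tilde h)\int_0^1q_1'\circ\big(th+(1-t)\tilde h\big)\,dt,
\]
and note that the integral is bounded in $C^{1,\alpha}$ by (H2), since $q_1'\in C^{1,\alpha}$. Thus there is a constant $C_1$ such that, for $0<\e\le\delta$,
\begin{align*}
\|\cT\phi\|_{X_n}&\le\tfrac12\|\phi\|_{X_n}+C_1\e&&(\phi\in\Lambda_n,\ n=1,2),\\
\|\cT\phi-\cT\tilde\phi\|_{X_1}&\le(\tfrac12+C_1\e)\|\phi-\tilde\phi\|_{X_1}&&(\phi,\tilde\phi\in\Lambda_1).
\end{align*}
If also $2C_1\e<\min\{1,\delta\}$, then $\cT$ is a contraction of $\Lambda_1$. Its unique fixed point $\phi$ is the limit in $X_1$ of the iterates $\cT^l0$. By induction these satisfy $\|\cT^l0\|_{X_2}\le2C_1\e$. The Arzel\`a--Ascoli theorem gives $\phi\in X_2$ and $\|\phi\|_{X_2}\le2C_1\e$.

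\smallskip
\emph{Step 2. Existence.} Let $\V$ and $h$ be defined by this $\phi$. By the choice of $\delta$, we have $\|\V-\bar\V\|_{2,\alpha}\le C\e$ and $\|h-s\|_{2,\alpha}\le C$ in the variables $(r,s)$. By \eqref{scalar} and \eqref{h}, $h_s=m/j\ge\frac12$. As $h-s$ is periodic, $H=(r,h)$ is a diffeomorphism of $\overline\DD$. Since $h_r=w$ and $h(r_1,s)=s$, the variables $(r,s)$ are the streamline coordinates of the state $\V\circ H^{-1}$. By Lemma \ref{equiv} and \eqref{scalar}, this state solves \eqref{hel}--\eqref{out}. The background depends only on $r$, so $\V\circ H^{-1}-\bar\V=(\V-\bar\V)\circ H^{-1}$, and (H2) gives \eqref{est}.

\smallskip
\emph{Step 3. Uniqueness.} Take any solution with $\|\V-\bar\V\|_{1,\alpha}\le\delta_0$ in the variables $(r,\eta)$. For small $\delta_0$ it has $V_1<0$, and $w$, $m$, $1/j$ are bounded in $C^{1,\alpha}$ in these variables by a constant independent of the solution. By Lemma \ref{equiv}, its streamlines satisfy
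\[
h_r=w(r,h),\qquad h_s=m(s)/j(r,h).
\]
These equations bound $\nabla h$, and after one differentiation they bound $\nabla h$ in $C^1$. By (H2), $\|p-\bar p\|_{1,\alpha}+\|V_3\|_{1,\alpha}\le C\delta_0$ also in the variables $(r,s)$. The potential \eqref{phi} has gradient $\big(r(p-\bar p),-m(V_3-\e q_3)\big)$, so its norm in $X_1$ is at most $C(\delta_0+\e)$. If $\delta_0$ and $\e_0$ are small, it lies in $\Lambda_1$. It solves \eqref{scalar}, so it is the fixed point of Step 1, and it determines the solution through \eqref{state} and \eqref{h}. We decrease $\e_0$ so that the solution of Step 2 lies in this uniqueness class.

\smallskip
\emph{Step 4. Type and vorticity.} By \eqref{est}, for small $\e$ the flow is subsonic on $r=r_1$ and supersonic on $r=r_0$, so it is transonic. Its vorticity $\omega=\curl\mathbf u$ satisfies
\[
\omega\cdot\mathbf e_r=\frac kr\p_\eta V_3-\p_\eta V_2=-\frac1r\p_\eta V_c,\qquad
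\mathbf u\times\omega=\nabla_xB-\frac{\rho^{\gamma-1}}{\gamma-1}\nabla_xA,
\]
the second identity being Crocco's form of the momentum equations. If $q_c,\widetilde A_1,\widetilde B_1$ are constant, so are $V_c,A,B$. Then $\omega$ is parallel to $\mathbf u$ and has no radial component, and $V_1\neq0$ forces $\omega\equiv0$. Conversely, if $\omega\equiv0$, then $q_c'=0$ and
\[
(\gamma-1)\widetilde B_1'(s)=\rho(r,s)^{\gamma-1}\widetilde A_1'(s)\qquad\text{for all }r,s.
\]
For small $\e$, Proposition \ref{pbg} and \eqref{est} give $\rho(r_0,s)<\rho(r_1,s)$. Hence $\widetilde A_1'=\widetilde B_1'=0$. \qed

\end{document}
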